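# Dark matter dephasing of black hole binaries with angular momentum feedback and capture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact object spiraling through a dark matter spike reshapes the spike, and this feedback controls the dephasing of its gravitational waves. The analytic waveform in current use is fitted to simulations that keep the spike isotropic. We formulate the feedback as a kinetic equation in all three orbital integrals, including ejection and capture by the central black hole, and solve it in the limit where scattering is faster than the inspiral. The resulting drag law has no fitted parameters and does not depend on the Coulomb logarithm. For a point-mass primary it gives the waveform in closed form, with a dephasing about 1.5 times the fitted one for the standard benchmark. For a black hole it reduces to a two-dimensional Laplace problem, whose solution we bound by elementary functions. The correction from capture decays only logarithmically with separation, so it is not a small post-Newtonian term. In the same limit, at most about 2% of the swept dark matter survives.

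## I. Introduction

Cold dark matter (DM) may collect into steep spikes around black holes [1]. A light companion orbiting inside such a "dark dress" loses energy to it, and the gravitational waves (GWs) drift out of phase with those of a vacuum binary [2]. This energy alters the spike, so the two must be evolved together [3]. Coogan et al. [4] condensed that evolution into a broken-power-law waveform and used it to show that LISA could measure the spike. Their model has five constants, fitted to 80 runs of the `HaloFeedback` code, and is calibrated only for the last five years before merger.

The feedback formalism has since been extended to accretion by the companion [5,6], eccentric orbits [6], stirring by the binary potential [7] and a loss cone [8]. These extensions still evolve a distribution in energy alone. Three-body and $N$-body studies point to its limits [9,10]. Most recently, Scarcella and Kavanagh [11] found, at fixed orbital radius, that the friction ceases to follow the local density, and they called for a full phase-space treatment.

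Here we give such a treatment for a circular inspiral and solve it in the regime of strong feedback. We write the power transferred to the DM as

$$
\dot E_{\rm DM}=4\pi Gm_1\,\rho(r_2)\,r_2\,|\dot r_2|\,K , \tag{1}
$$

where $m_1$ is the primary mass, $r_2$ the separation and $\rho$ the *initial* density. Our results concern three quantities:

- **Drag.** We derive $K$ in Eq. (13), and evaluate it to within 2% for a point-mass primary in Eq. (14).
- **Capture.** We bound the probability that the companion scatters a particle into the primary. It is of order one half at LISA separations.
- **Survival.** We bound the mass left behind and identify its orbits.

Several ingredients are known. The form of Eq. (1) is that of the "shell model" of Refs. [3,4], which assumes that $K$ equals the fraction of slow particles. Torques proportional to the migration rate also occur in planetary disks [12]. Diffusion at fixed speed relative to the perturber comes from Öpik's theory of encounters [13]. It has been applied to small bodies [14] and to DM in the solar system [15], including losses into the Sun [16]. A companion is also known to feed stars to a central black hole [17]. Our contribution is to couple this diffusion to a shrinking orbit and solve for the waveform.

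Section II specifies the spike and Sec. III derives the kinetic equation. Section IV solves it and gives the phase. We apply the solution in Sec. V and discuss its limits in Sec. VI.

## II. Initial dark matter distribution

We take $\rho(r)=\rho_6(r_6/r)^\gamma$, with $r_6=10^{-6}\,$pc and $2\le\gamma<3$. The isotropic distribution function with this density is [4,11]

$$
\mathsf f_0(E)=\frac{C_\gamma}{\pi^2}\,\rho(r)\Big(\frac{r}{Gm_1}\Big)^{3/2}\Big(\frac{-2Er}{Gm_1}\Big)^{\gamma-3/2},
\qquad
C_\gamma=\frac{\sqrt\pi\,\Gamma(\gamma+1)}{2^\gamma\,\Gamma(\gamma-\frac12)} , \tag{2}
$$

where $E$ is the specific energy and $r$ cancels. As in Refs. [1,8], we remove orbits with specific angular momentum $L<L_c=4Gm_1/c$. The symbol $\rho$ always denotes the uncut power law. Setting $L_c=0$ gives the point-mass primary used for the feedback in Ref. [4].

We define $q=m_2/m_1\ll1$, $r_g=Gm_1/c^2$ and $v_2=\sqrt{Gm_1/r_2}$.

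## III. Kinetic dark dress modeling

Our model rests on three assumptions:

(a) DM particles follow Kepler orbits between encounters, with random orbital, nodal and apsidal phases. Relativistic precession outpaces the companion's secular torque when $q\ll3r_g/r_2$.

(b) Encounters with the companion are local two-body deflections, kept at leading order in the Coulomb logarithm $\ln\Lambda$.

(c) A particle is lost once $E>0$ or $L<L_c$.

We do not assume isotropy. The distribution is a general function $\mathsf f(E,L,L_z,t)$.

### A. Geometry of the encounters

Label an orbit that crosses $r_2$ by its velocity there, $v_2\mathbf w$, with radial, azimuthal and vertical components $(w_r,w_\phi,w_z)$. The four choices of sign of $w_r$ and $w_z$ label the same integrals. Let $w=|\mathbf w|$ and $w_t^2=w_\phi^2+w_z^2$, so that $L=r_2v_2w_t$ and $L_z=r_2v_2w_\phi$.

The velocity relative to the companion is $\mathbf u=\mathbf w-\hat{\boldsymbol\phi}$. With $U=|\mathbf u|$ and $\mu=u_\phi/U$, the scaled binding energy is

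$$
\epsilon\equiv-\frac{2E}{v_2^2}=2-w^2=1-U^2-2U\mu=T-2w_\phi,\qquad T\equiv3-U^2 . \tag{3}
$$

An encounter rotates $\mathbf u$ and preserves $U$, which expresses conservation of the Jacobi integral. Each particle therefore moves on a sphere of fixed $U$. It is ejected at the rim $\mu=\mu_0\equiv(1-U^2)/2U$, and captured when

$$
w_t<\delta\equiv4\sqrt{r_g/r_2}. \tag{4}
$$

The rim exists only for $U>U_*=\sqrt2-1$. We call these spheres *open* and the others *closed*. We take $r_2>47r_g$, so that $\delta<1-U_*$ and closed spheres miss the loss cone.

### B. Evolution of the distribution function

The mass per interval of the integrals is $dM=(2\pi)^2P\,\mathsf f\,dE\,dL\,dL_z$, with period $P=2\pi(r_2/v_2)\epsilon^{-3/2}$. The Jacobian to velocity space is $r_2^2v_2|w_rw_z|/w_t$. Sharing the mass among the four equivalent velocities gives

$$
dM=2\pi^3r_2^3\,W\,\mathsf f\,d^3v,\qquad W=\epsilon^{-3/2}\,\frac{|w_rw_z|}{w_t}. \tag{5}
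$$

The mass flux incident on the companion is $v_2U\,\mathsf f\,d^3v$. The deflections satisfy $\int\theta^2d\sigma=8\pi b_{90}^2\ln\Lambda$, with $b_{90}=Gm_2/(v_2U)^2$ [18]. On a sphere, the diffusion coefficient is a quarter of the rate of growth of $\langle\theta^2\rangle$. Hence, at fixed $(E,L,L_z)$,

$$
2\pi^3r_2^3\,W\,\partial_t\mathsf f=\frac{2\pi G^2m_2^2\ln\Lambda}{v_2^3U^3}\,\nabla_S^2\mathsf f , \tag{6}
$$

where $\nabla_S^2$ is the unit-sphere Laplacian in the direction of $\mathbf u$.

Now let the orbit shrink. Set $\tau=-\ln r_2$ and $\mathsf f=C_\gamma\rho(r_2)F/(\pi^2v_2^3)$, so that undisturbed DM has $F=\epsilon^{\gamma-3/2}$. At fixed integrals, the label $\mathbf w$ drifts with velocity

$$
\mathbf a=\frac{d\mathbf w}{d\tau}=\Big(\frac{\epsilon-w_t^2}{2w_r},\ \frac{w_\phi}{2},\ \frac{w_z}{2}\Big),\qquad \mathbf a\cdot\nabla\epsilon=-\epsilon .
$$

Orbits start or stop crossing $r_2$ on the plane $w_r=0$, where $Wa_r$ jumps by $2(1-w^2)\epsilon^{-3/2}|w_z|/w$. For $w<1$, the companion has just reached the apocenter of an undisturbed orbit. For $w>1$, it is passing inside a pericenter. Since $dM\propto r_2^{3-\gamma}WF\,d^3w$, mass conservation reads

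$$
(\partial_\tau+\gamma-3)(WF)+\nabla\cdot(WF\mathbf a)=\frac{\kappa}{U^3}\nabla_S^2F+S_{\rm in}-S_{\rm out}, \tag{7}
$$

$$
S_{\rm in}=2(1-w^2)_+\,\epsilon^{\gamma-3}\frac{|w_z|}{w}\,\delta_D(w_r),\qquad
S_{\rm out}=2(w^2-1)_+\,\epsilon^{-3/2}F\,\frac{|w_z|}{w}\,\delta_D(w_r). \tag{8}
$$

Here $x_+=\max(x,0)$, $\delta_D$ is the Dirac function, and $F=0$ on the rim and on the loss cone. The strength of the feedback is

$$
\kappa=\frac{q^2\ln\Lambda}{\pi^2}\frac{v_2}{|\dot r_2|}\simeq\frac{5\,q\ln\Lambda}{64\pi^2}\Big(\frac{r_2}{r_g}\Big)^{5/2}. \tag{9}
$$

The last form uses the vacuum rate $|\dot r_2|_V=\frac{64}{5}qc\,(r_g/r_2)^3$ [19].

### C. Energy lost by the binary

The scattering term changes the mean $\epsilon$ of a particle at the rate $\kappa\nabla_S^2\epsilon/(U^3W)$. Summing over particles and comparing with Eq. (1) gives

$$
K=-\frac{C_\gamma\kappa}{4}\int \frac{F\,\nabla_S^2\epsilon}{U^3}\,d^3w . \tag{10}
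$$

Because $\nabla_S^2\epsilon=4U\mu$, this is Chandrasekhar's formula for an anisotropic distribution [18]. The drag and the feedback thus exchange the same energy. By the Jacobi integral, the torque is $\dot E_{\rm DM}r_2/v_2$, as a circular orbit requires.

## IV. Analytic dark dress waveform modeling

### A. The drag for strong feedback

We expand Eq. (7) in $1/\kappa$. At leading order $\nabla_S^2F=0$. On closed spheres this makes $F$ a function of $U$ alone. On open spheres the boundary condition makes it vanish, so $F=O(1/\kappa)$ there. Appendix A bounds the removal time that controls this expansion. Equation (10) remains finite, and we can evaluate it without finding $F$.

On each open sphere, let $\mathcal D_U$ be the region $\epsilon>0$, $w_t>\delta$. Define $h$ by

$$
\nabla_S^2h=0\ \text{ in }\mathcal D_U,\qquad h=\epsilon\ \text{ on }\partial\mathcal D_U . \tag{11}
$$

Thus $h$ is the mean binding energy with which a particle is lost, and $h\ge0$. The function $\psi=\epsilon-h$ has the same Laplacian as $\epsilon$, and both $\psi$ and $F$ vanish on the boundary. We may therefore replace $F\nabla_S^2\epsilon$ by $\psi\nabla_S^2F$ in Eq. (10). Equation (7) then gives the identity

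$$
K_{\rm open}=\frac{C_\gamma}{4}\int\psi\,\big[S_{\rm in}-S_{\rm out}-(\partial_\tau+\gamma-3)(WF)-\nabla\cdot(WF\mathbf a)\big]\,d^3w . \tag{12}
$$

Every term except the first is linear in $F$ and drops out as $\kappa\to\infty$. These terms are integrable at the rim, where $F$ and $\psi$ vanish linearly.

The source lives on orbits at apocenter. For eccentricity $e$ and inclination $i$, these have

$$
w^2=1-e,\qquad \epsilon=1+e,\qquad U^2=2-e-2\sqrt{1-e}\,\cos i .
$$

Summing over the sign of $w_z$ gives $S_{\rm in}\,d^3w=2e(1+e)^{\gamma-3}\,de\,d\cos i$. We obtain our main result:

$$
\boxed{\,K(\gamma,\delta)=C_\gamma\int_0^{1-\delta^2}\!\!de\;e\,(1+e)^{\gamma-3}\int_{-1}^{1}\frac{d\cos i}{2}\,\big[1+e-h(e,i)\big]\;-\;K_{\rm tr}\,} \tag{13}
$$

Here we set $h=0$ on closed spheres, and $K_{\rm tr}\ge0$ corrects for the particles trapped on them. Appendix B shows that it is small. The neglected terms are of order $1/\kappa$, up to logarithms from the layer near $U_*$.

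Neither $\ln\Lambda$ nor $m_2$ appears in Eq. (13). They set how quickly a particle is removed, but not how much energy it takes with it.

### B. Point-mass primary

For $\delta=0$ the only boundary is the rim, so $h=0$. Using

$$
\int_0^1e(1+e)^{\gamma-2}de=\frac{1+(\gamma-2)2^{\gamma-1}}{\gamma(\gamma-1)},
$$

we find $K=K_0-K_{\rm tr}$, where

$$
\boxed{\,K_0(\gamma)=\frac{\sqrt\pi\,\Gamma(\gamma-1)}{\Gamma(\gamma-\frac12)}\Big[2^{-\gamma}+\frac{\gamma-2}{2}\Big],\qquad 0\le K_{\rm tr}<0.02\,K_0\,} \tag{14}
$$

For $\gamma=2,\ 9/4,\ 7/3,\ 5/2$, this gives $K_0=0.500,\ 0.586,\ 0.614,\ 0.670$. Since $h\ge0$, $K_0$ is also an upper bound on Eq. (13) for every $\delta$.

There is an independent check on the normalization. In an undisturbed spike, binding energy joins the crossing population at the rate $K_0$. It leaves at the rate $C_\gamma\int_0^1e(1-e)^{\gamma-2}de$, which equals the first term of $K_0$. The difference must be $(\gamma-2)$ times the binding energy of the crossing orbits, in units of $4\pi Gm_1\rho r_2^2$. That energy is therefore $\sqrt\pi\,\Gamma(\gamma-1)/[2\Gamma(\gamma-\frac12)]$, in agreement with Eq. (27) of Ref. [11].

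### C. Black hole primary

For $\delta>0$, let $p$ be the probability of capture. It is harmonic in $\mathcal D_U$, equal to 1 on the loss cone and 0 on the rim. Capture occurs at $|w_\phi|\le\delta$, so Eq. (3) gives

$$
(T-2\delta)\,p\le h\le(T+2\delta)\,p . \tag{15}
$$

For $U<1-\delta$ the sphere misses the loss cone and $h=0$. For $T\le2\delta$ we have $h\le4\delta$, and $h=0$ once $T\le-2\delta$. In the remaining range, Appendix C proves

$$
1-\frac{\operatorname{arccosh}(\lambda/\ell)}{\operatorname{arccosh}(1/\ell)}\ \le\ p\ \le\ \frac{\ln\lambda}{\ln\ell}. \tag{16}
$$

The parameters are

$$
\ell=\tanh\frac{\sigma_+-\sigma_-}{2},\qquad
\lambda=\tanh\Big(\frac{\sigma_++\sigma_-}{2}-\sigma_{\rm in}\Big),\qquad
\sigma_j=\operatorname{artanh}\frac{\zeta_j}{\zeta_0},
$$

$$
\zeta_0=\frac{2-(U-1)^2}{(U+1)^2-2},\qquad
\zeta_{\rm in}=\frac{(U-1)^2-w^2}{(U+1)^2-w^2},\qquad
\zeta_+=\frac{U-1+\delta}{U+1-\delta},
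$$

$$
\zeta_-=\frac{U-1-\delta}{U+1+\delta}\quad(U\ge1+\delta),\qquad
\zeta_-=\frac{(U-1)^2-\delta^2}{(U+1)^2-\delta^2}\quad(|U-1|<\delta).
$$

Inserting these bounds in Eq. (13) brackets $K$ between integrals of elementary functions.

Now let $\delta\to0$ for a fixed orbit with $1<U<\sqrt3$. Then $\ell\propto\delta$ while $\lambda$ tends to a constant, and the two bounds agree at leading order. More precisely, up to powers of $\delta$,

$$
h\simeq T\,\frac{\ln\lambda}{\ln[(1+k)\ell/2]},\qquad k=\sqrt{1-U^{-2}} . \tag{17}
$$

These orbits are a finite fraction of the source. The effect of capture on $K$ therefore falls off only as $1/\ln(r_2/r_g)$, more slowly than any post-Newtonian order. The reason is that a random walk in two dimensions easily finds a small target.

### D. The phase

The orbital energy decreases at the rate $Gm_1m_2|\dot r_2|/2r_2^2$. Like Eq. (1), this is proportional to $|\dot r_2|$, so energy balance gives

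$$
\dot r_2=\frac{(\dot r_2)_V}{1-\chi},\qquad \chi=\frac{8\pi K\rho(r_2)\,r_2^3}{m_2}<1 . \tag{18}
$$

In the stationary phase approximation, the Fourier phase obeys $\Psi''(f)=2\pi\,dt/df$, where $f=v_2/\pi r_2$ is the GW frequency. Hence

$$
\Psi''=(1-\chi)\Psi_V'',\qquad \Psi_V=\frac{3}{128}\Big(\frac{\pi G\mathcal Mf}{c^3}\Big)^{-5/3}, \tag{19}
$$

with $\mathcal M$ the chirp mass. The amplitude is the vacuum one times $\sqrt{1-\chi}$.

For a point-mass primary, $\chi\propto f^{-2(3-\gamma)/3}$ and the integrals are elementary:

$$
\Psi=\Psi_V\Big[1-\frac{20\,\chi}{(11-2\gamma)(7-\gamma)}\Big],\qquad
\Delta\Phi=\frac{5\,\chi}{11-2\gamma}\,\Phi_V . \tag{20}
$$

Here $\Phi_V=\frac83\Psi_V$ is the vacuum phase to merger and $\Delta\Phi$ is the dephasing. The late inspiral, where $\kappa\lesssim1$, enters these expressions only through the time and phase at coalescence, which we have omitted.

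## V. Results

All numbers below are direct substitutions in the formulas; we have run no simulations. We use the astrophysical benchmark of Ref. [4]: $m_1=10^3M_\odot$, $m_2=1.4M_\odot$, $\gamma=7/3$ and $\rho_6=5.448\times10^{15}M_\odot\,{\rm pc}^{-3}$.

**Range of validity.** Five years before merger, $r_2=219r_g$, $\delta=0.27$, and $5.0\times10^6$ cycles remain. With $\ln\Lambda=\ln(0.3/q)=5.4$ [7], we have $\kappa=42$. Since $\kappa$ is proportional to the number of remaining cycles, about three quarters of them occur at $\kappa>10$. The expansion fails altogether at $\kappa\sim1$, about five days before merger.

**Comparison with the fitted waveform.** Below its break frequency $f_b$, the model of Ref. [4] has the same power law as Eq. (20). Matching the amplitudes gives

$$
K_{\rm fit}=\frac{11-2\gamma}{8-\gamma}\,\frac{5q\,\xi\ln\Lambda}{64}\Big(\frac{r_b}{r_g}\Big)^{5/2}=0.42 .
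$$

We have used that paper's values: slow-particle fraction $\xi=0.58$, $\ln\Lambda=3.29$ and $f_b=0.72\,$Hz, which corresponds to $r_b=20.0r_g$. For the same point-mass primary we find $0.60<K<0.62$, about 1.5 times larger. Equation (20) then gives $1.1\times10^4$ cycles of dephasing over five years. The shell-model assumption $K=\xi$ turns out to be closer to the point-mass answer than the fit is.

**Capture.** Table I evaluates Eq. (16) for orbits of typical eccentricity. At the benchmark separation, roughly half or more of these particles fall into the primary. Increasing the separation tenfold changes this only modestly.

| $i$ | $\delta$ | $U$ | $\ell$ | $\lambda$ | bounds on $p$ |
|---|---|---|---|---|---|
| $60^\circ$ | 0.27 | 0.872 | 0.0398 | 0.110 | 0.57–0.69 |
| $90^\circ$ | 0.27 | 1.166 | 0.168 | 0.255 | 0.60–0.77 |
| $120^\circ$ | 0.27 | 1.400 | 0.320 | 0.468 | 0.48–0.67 |
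| $90^\circ$ | 0.0854 | 1.166 | 0.0587 | 0.210 | 0.44–0.56 |

*Table I. Capture probability for particles with initial eccentricity $e=0.64$.*

A polar orbit has $\epsilon=T$. If captured at $\delta=0.27$, it exchanges at most a third of its binding energy with the binary. The table thus suggests that capture lowers $K$ by a fraction of order one half, enough to offset the factor of 1.5 above. This is an estimate, since we have not carried out the quadrature in Eq. (13) for $\delta>0$.

**Measurability.** In this regime the phase depends on the spike only through $\chi(f)$. For a point-mass primary at fixed $\mathcal M$ and $\gamma$, we have $\chi\propto\rho_6\,q^{-(5-\gamma)/5}$. Density and mass ratio are then exactly degenerate, with the positive correlation seen in the posteriors of Ref. [4].

For a black hole, a power-law fit to $\chi$ returns $\gamma-d\ln K/d\ln r_2$ in place of $\gamma$. If $K_0-K$ is comparable to $K$, we estimate this shift to be of order $1/\ln(r_2/r_g)\approx0.2$. That exceeds the gap of $1/12$ between the astrophysical and primordial slopes, so capture must be modeled before the slope can identify the formation channel.

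**Survival.** As $\kappa\to\infty$, only particles that enter closed spheres can remain. By Eq. (B3), their share of the swept mass is less than

$$
0.00655\Big/\int_0^{1-\delta^2}e(1+e)^{\gamma-3}\,de .
$$

For $\gamma=7/3$ this is below 1.9% at $\delta=0$ and below 2.1% at $\delta=0.27$. The survivors have $\sin i\le U_*$, so they form a prograde torus with $i<25^\circ$. The depletion is permanent, whereas in the isotropic model it is largely transient [3,4]. This conclusion applies to circular inspirals at radii where $\kappa\gg1$. It does not settle the current debate on eccentric extreme mass-ratio inspirals [10,20].

## VI. Discussion and Conclusions

We have replaced the calibrated dark dress waveform, in the regime of strong feedback, by one derived from a kinetic theory that evolves angular momentum as well as energy. Our main conclusions are:

- **Drag.** The power is given by Eqs. (1) and (13), with no fitted constants and no restriction to a five-year window.
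- **Capture.** The horizon of the primary changes the drag by a term of order $1/\ln(r_2/r_g)$. Imposing a loss cone only on the initial distribution misses this effect.
- **Survival.** Apart from corrections of order $1/\kappa$, about 98% or more of the swept spike is ejected or swallowed.

These results hold within assumptions (a)–(c). Strong encounters give corrections of order $1/\ln\Lambda$. Appendix D computes this correction for a point-mass primary, where it adds about 9% for a typical orbit. We neglect trapping in mean-motion resonances [21] and all effects on non-crossing orbits. We also make no attempt to describe the slow tail of the friction seen at fixed radius in Ref. [11], which is clearest for heavy companions.

We have not solved the crossover at $\kappa\sim1$. Equation (7) covers it, and shows that a GW-driven inspiral depends only on $(\gamma,\kappa,\delta)$, but it must be integrated numerically there. Our closed forms therefore do not apply to the final years of systems with $q\lesssim10^{-4}$. Nor have we repeated the Bayesian analysis of Ref. [4]. Equations (14) and (16) are direct targets for three-body simulations that include the inspiral and relativistic precession.

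## Appendix A: The removal time

At frozen $r_2$, the mean time $\tau_{\rm rem}$ to remove a particle solves $\kappa\nabla_S^2\tau_{\rm rem}=-U^3W$, with zero boundary values. Capture only shortens it, so we set $\delta=0$. The arithmetic-geometric mean inequality gives

$$
\frac{w_r^2w_z^2}{w_t^2}=w^2+w_\phi^2-w_t^2-\frac{w^2w_\phi^2}{w_t^2}\le(w-|w_\phi|)^2 ,
$$

so $W\le\epsilon^{-3/2}(w-|w_\phi|)$.

For $U\ge1$, bound particles have $w_\phi<1$. Differentiating Eq. (3) gives

$$
\nabla_S^2\sqrt\epsilon=-\epsilon^{-3/2}Q,\qquad Q=w^2-w_\phi^2+2(1-w_\phi)\epsilon .
$$

We claim that $Q\ge\sqrt2\,(w-|w_\phi|)$. If $w_\phi\le\frac12$, then $Q\ge2-w_\phi^2$, and the claim follows from $w\le\sqrt2$. If $w_\phi>\frac12$, the difference of the two sides is

$$
(w-w_\phi)(w+w_\phi-\sqrt2)+2(1-w_\phi)\epsilon .
$$

The first term can be negative only for $w<1$. In that case it exceeds $-(1-w_\phi)$ and $\epsilon>1$, so the sum is positive. The maximum principle now gives

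$$
\tau_{\rm rem}\le\frac{U^3}{\kappa}\sqrt{\frac\epsilon2}. \tag{A1}
$$

For the polar orbit in Table I at $\kappa=42$, this is less than 0.04 e-folds of separation.

For $U_*<U<1$, we replace $W$ by its axisymmetric bound and integrate in $\mu$:

$$
\tau_{\rm rem}\le\frac{U^3}{\kappa}\int_{-1}^{\mu_0}\frac{w-|w_\phi|}{\epsilon^{3/2}}\,(\operatorname{artanh}\mu_0-\operatorname{artanh}\mu)\,d\mu . \tag{A2}
$$

Since $w-|w_\phi|\le U(1-\mu)$ and $\epsilon=2U(\mu_0-\mu)$, the integral converges. It grows only logarithmically as $U\to U_*$.

## Appendix B: The trapped particles

On closed spheres $F=F(U)$. The limiting problem contains no scale, so $F$ is independent of $\tau$ once transients have decayed. Let $M_c$, $M_{\rm in}$ and $M_{\rm out}$ be the integrals of $WF$, $S_{\rm in}$ and $S_{\rm out}$ over $U<U_*$, multiplied by $C_\gamma/4$. Let $B_c$, $B_{\rm in}$ and $B_{\rm out}$ be the same integrals weighted by $\epsilon$.

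Nothing enters from the open spheres, where $F\to0$. Anything that leaks out to them is ejected and takes up its remaining binding energy. The integral in Eq. (13) credits the closed spheres with the full $B_{\rm in}$. Integrating Eq. (7) with weights $1$ and $\epsilon$ therefore gives

$$
M_{\rm out}\le M_{\rm in}+(3-\gamma)M_c,\qquad K_{\rm tr}=B_{\rm out}+(\gamma-2)B_c\ge0 . \tag{B1}
$$

Put $y=w-1$ and $g(y)=w\,\epsilon^{-3/2}$, which is increasing. At fixed $w$ we have $|dw_\phi|=U\,dU$ and $w-w_\phi=(U^2-y^2)/2$. Per unit $U$, the integrals of $W$ and of $S_{\rm out}/F$ are then

$$
V=2U\int_{-U}^Ug\,(U^2-y^2)\,dy,\qquad
O=4U\int_0^Ug\,y\,\frac{2+y}{1+y}\,dy . \tag{B2}
$$

Because $g$ increases, the mean of $y$ in $V$ is nonnegative. The mean of $\epsilon=1-2y-y^2$ is thus at most 1, and $B_c\le M_c$. Also $B_{\rm out}\le M_{\rm out}$, since $\epsilon\le1$ at pericenter.

Let $I=\int_0^Ug\,dy$. Chebyshev's integral inequality gives $V\le\frac83U^3I$ and $O\ge2(1+2^{-1/2})U^2I$. Hence $O/V\ge1.28/U>3$, and $M_{\rm out}\ge3M_c$. Equation (B1) now yields

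$$
M_c\le M_{\rm in}/\gamma,\qquad K_{\rm tr}\le M_{\rm in}+M_c\le\tfrac32M_{\rm in}.
$$

Finally, $\epsilon^{\gamma-3}\le1$ at apocenter, so

$$
\frac{M_{\rm in}}{C_\gamma}\le\int_0^{U_*}U\,dU\int_{1-U}^1(1-w^2)\,dw=\frac{U_*^4}{4}-\frac{U_*^5}{15}<0.00655 . \tag{B3}
$$

Since $K_0\ge C_\gamma/2$, we conclude that $K_{\rm tr}<0.02K_0$.

## Appendix C: Bounds on the capture probability

The stereographic coordinate $z=(u_r+iu_z)/(U-u_\phi)$ is conformal. The problem is even in $z$, so $p$ is a harmonic function of $\zeta=z^2$. Writing $s=|\zeta|$, we have

$$
\mu=\frac{s-1}{s+1},\qquad u_r^2=\frac{2U^2(s+\operatorname{Re}\zeta)}{(1+s)^2}.
$$

The bound region becomes the disk $s<\zeta_0$, and a particle at apocenter sits at $\zeta_{\rm in}$. Using $w_t^2=1+U^2+2U\mu-u_r^2$, the loss cone becomes

$$
\big[(U+1)^2-\delta^2\big]s^2+2(1-\delta^2)s+(U-1)^2-\delta^2\le2U^2\operatorname{Re}\zeta . \tag{C1}
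$$

Setting $\operatorname{Re}\zeta=\pm s$ and factoring shows that this region meets the real axis in the segment $[\zeta_-,\zeta_+]$. The segment lies inside the disk when $T>2\delta$.

The region is contained in the disk with this segment as diameter. To see this, note that for $|\zeta_-|\le s\le\zeta_+$ the left side of Eq. (C1) is concave in $s^2$. Replacing it by its chord enlarges the region and gives exactly that disk. Points of the region with $s<|\zeta_-|$ occur only when $\zeta_-<0$, and these also lie in the disk.

Now apply a real Möbius map to a coordinate $Z$ in which the bound region is $|Z|<1$ and the segment is $[-\ell,\ell]$. The particle is then at $Z=-\lambda$. The loss cone lies within $|Z|\le\ell$, so the maximum principle gives $p\le\ln|Z|/\ln\ell$.

For the lower bound, consider

$$
1-\frac{\ln\big|Z/\ell+\sqrt{Z^2/\ell^2-1}\big|}{\operatorname{arccosh}(1/\ell)} .
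$$

This function is harmonic off the segment and never exceeds 1. It is nonpositive on $|Z|=1$, because the ellipse with foci $\pm\ell$ and unit semimajor axis lies in the unit disk. It is therefore at most $p$, which proves Eq. (16).

As $\delta\to0$ at fixed $U>1$, the cylinder $w_t=\delta$ cuts the sphere in small ellipses with semiaxes $\delta/k$ and $\delta$. Conformal maps preserve their shape. Their image has semiaxes $\ell$ and $k\ell$, and hence logarithmic capacity $(1+k)\ell/2$. This gives Eq. (17).

For a precise tabulation of $h$, one can fit $c_0\ln|Z|+\sum_nc_n\operatorname{Re}(Z^{-n}-Z^n)$ to $\epsilon$ on the loss-cone boundary. Every term vanishes on the rim, so the error in $h$ is bounded by the largest misfit on that boundary.

## Appendix D: Strong encounters

Let $\delta=0$. Weak kicks eject a particle at $\epsilon=0$, whatever their rate. A strong kick can carry it beyond the rim, which costs the binary extra energy.

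The Rutherford cross section between directions $\mathbf n$ and $\mathbf n'$ is $4b_{90}^2|\mathbf n-\mathbf n'|^{-4}=b_{90}^2\nabla_S^2|\mathbf n-\mathbf n'|^{-2}$. In time units where the diffusion operator is $\nabla_S^2$, excess energy is thus produced at the mean rate $\nabla_S^2J/(2\pi\ln\Lambda)$, where

$$
J(\mu)=\int_{\mu'>\mu_0}\frac{-\epsilon'}{|\mathbf n-\mathbf n'|^2}\,d\Omega'=2\pi U\int_{\mu_0}^1\frac{\mu'-\mu_0}{\mu'-\mu}\,d\mu' .
$$

To first order in $1/\ln\Lambda$, we may integrate this rate along the diffusive path. The mean of $\int\nabla_S^2J$ along that path is $J(\mu_0)-J(\mu)$. The energy given to a particle on an open sphere is therefore multiplied by

$$
1+\frac{1}{2\ln\Lambda}\ln\Big[1+\frac{(1+U)^2-2}{\epsilon}\Big]. \tag{D1}
$$

At apocenter the argument of the logarithm is at most 8. For the polar orbit in Table I, the factor is 1.09.
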